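# Multiway Dynamic Matching with Abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents arrive by Poisson processes and abandon at unknown, exponentially distributed times. For pairwise matches, the optimal competitive ratio against an omniscient planner is now known to be 1/2. We study matches of up to $k$ agents, with arbitrary complementarities and arbitrary abandonment rates. We prove that an online policy can always earn an $\Omega(1/(k^2\log k))$ fraction of the omniscient reward. The guarantee holds even when agents arrive in groups that share a deadline, and in that generality it is optimal up to logarithmic factors. With a common abandonment rate, the optimal ratio is $1/k$ up to a logarithmic factor. The main tool is a maximal inequality for randomly restricted supermartingale prices.

## 1. Introduction

### 1.1 Model

There are finitely many types $i$. Arrivals of type $i$ form a Poisson process of rate $\lambda_i>0$. Each arrival is a *group*: a finite list of agents determined by the type. The group stays for an exponential time of rate $\mu_i\in(0,\infty)$, which is not revealed in advance. All arrivals and stays are independent. We call an agent *present* throughout its group's stay, whether or not it has been matched.

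Fix $k\ge2$. A *match* is a nonempty set $S$ of at most $k$ simultaneously present agents. Its reward $r_S\ge0$ is an arbitrary function of the types of the groups that $S$ meets and of which members of each it contains. Rewards do not depend on arrival order. Each agent can be matched at most once.

The standard model has *individual arrivals*: every group is a single agent. For $k\ge3$ it covers exchange cycles, pooled rides and team formation. Larger groups model a donor's several organs, a vehicle's seats, or a delivery of perishable goods.

Let $\mathrm{OMN}$ be the $\limsup$, as $T\to\infty$, of $1/T$ times the expected reward of the best matching in hindsight on $[0,T]$. Let $\mathrm{ON}$ be the supremum of the long-run ($\liminf$) expected reward rate over online policies. Policies know the parameters, may randomize, and may match at any time.

We start the process of present groups in steady state. Starting empty changes expected total rewards by only $O(1)$, since a policy can simulate the missing initial groups. Write $\rho_i=\lambda_i/\mu_i$.

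### 1.2 Previous results

The pairwise model is due to Collina et al. [4] and Aouad and Sarıtaç [1]. No policy can guarantee more than $\mathrm{OMN}/2$ (Kessel et al. [8]). Arnosti and Simon [3] attained 1/2 for homogeneous abandonment rates and conjectured it in general. Arnosti, Niazadeh, Nuti and Simon [2] then attained 1/2 on every pairwise instance.

The known guarantees for larger matches each remove part of the problem:

- Kerimov, Ashlagi and Gurvich [7] and Gupta [6] obtain bounded regret, but agents never abandon.
- Patel and Wajc [13] sell bundles of perishable goods, but buyers do not wait and valuations are submodular.
- For bundles of size $k$, Correa et al. [5] obtain the ratio $1/(k+1)$, and Marinkovic, Soto and Verdugo [11] prove an upper bound of $O(\log k/k)$. There, all goods are available from the start and never perish.

To our knowledge, no constant competitive ratio was known in our model for any $k\ge3$, even with individual arrivals.

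### 1.3 New results

**Theorem 1.** On every instance,
$$\mathrm{ON}\ \ge\ \frac{\mathrm{OMN}}{740\,k(k+1)\log_2(2k)}.$$

**Theorem 2.** For every $k\ge6$ there is an instance, with group arrivals and only two distinct abandonment rates, on which $\mathrm{ON}/\mathrm{OMN}=O(\log k/k^2)$.

**Theorem 3.**

(a) Periodic batching earns at least $\dfrac{\mu_{\min}}{\mu_{\max}}\cdot\dfrac{\mathrm{OMN}}{2ek\ln(2k)}$.

(b) For every $\xi>0$ there is an instance, with individual arrivals and a common abandonment rate, on which $\mathrm{ON}/\mathrm{OMN}\le1/k+\xi$.

The optimal competitive ratio is therefore $\widetilde\Theta(1/k^2)$ in general, and $\widetilde\Theta(1/k)$ with a common abandonment rate. In the standard pairwise model, heterogeneous patience costs nothing in the worst case [2, 3]. Here it costs a factor of about $k$.

These results have two limitations. First, Theorem 2 uses groups. For individual arrivals with unrestricted rates, we only place the ratio between $\Omega(1/(k^2\log k))$ and $1/k$. Second, the policy in Theorem 1 solves an exponentially large linear program. For fixed $k$ we give an efficient alternative, which also has a better constant for small $k$ (more than $1/20$ for $k=3$).

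**Proposition 4.** With individual arrivals and $n$ types, a linear program of size $(n+1)^{O(k)}$ yields a policy that earns at least $\mathrm{OMN}/(e(2^k-1))$.

### 1.4 Idea of the main proof

The pairwise results assign one value to each type. With complementarities, an agent's value depends on who else is present. We therefore use a linear program whose dual gives each agent a state-dependent price. Each price is a supermartingale, and the prices of the members of any available match cover its reward.

It follows that $\mathrm{OMN}$ is bounded in terms of the agents' *peak* prices. This alone is useless, because the expected peak of a nonnegative supermartingale can exceed its initial mean by any factor.

However, the availability of a match depends on only $k$ coordinates of the state. We hide a random $1/(k+1)$ fraction of the coordinates, as in a random restriction of a Boolean function [12]. We then replace each price by a power mean over the hidden coordinates, with exponent slightly below 1. A constant fraction of the omniscient matches remains covered. Lemma 7 shows that the expected peak of the new price is only $O(k\log k)$ times the original mean.

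## 2. Reduction to a finite market

Fix a large integer $N$ and create $N$ *slots* for each type. Send each arriving group to a uniformly random slot of its type. If the slot is empty, the group occupies it for its whole stay. Otherwise, ignore the group.

Let $V$ be the set of slots, and let $X_t\in\{0,1\}^V$ record which are occupied. The coordinates are independent two-state Markov chains. A slot $v$ of type $i$ turns on at rate $\beta_v=\lambda_i/N$ and off at rate $\mu_v=\mu_i$. Hence $X$ is reversible, and its stationary law $\pi$ is the product measure with
$$\pi(x_v=1)=\theta_v:=\frac{\beta_v}{\beta_v+\mu_v}.$$
Matching decisions do not affect $X$. We take $X$ to be stationary, simulating the initial occupants, and take $N$ large enough that every $\theta_v\le1/2$.

The fraction of ignored groups tends to $0$ as $N\to\infty$. Rewards and group sizes are bounded, so the omniscient rate of the slot market tends to $\mathrm{OMN}$. Every policy for the slot market is also a policy for the original market. It therefore suffices to prove Theorem 1 for slot markets.

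**Notation.** Let $x^v$ be $x$ with coordinate $v$ flipped, and let $q_v(x)\in\{\beta_v,\mu_v\}$ be the rate of that flip. Detailed balance gives, for every function $g$ and every slot $v$,
$$\mathbb E_\pi\big[q_v(x)\,(g(x^v)-g(x))\big]=0.\tag{1}$$

Each slot has one *seat* for each member of its group. Let $v(a)$ be the slot of seat $a$, and write $\mu_a=\mu_{v(a)}$ and $\theta_a=\theta_{v(a)}$. Seat $a$ receives new occupants at rate $\lambda_a:=\theta_a\mu_a$. Let $\mathcal M(x)$ be the family of nonempty sets of at most $k$ seats that are occupied in state $x$.

Identify $\Omega_a=\{x:x_{v(a)}=1\}$ with the state space of the slots other than $v(a)$. Let $L_a$ and $\pi_a$ be the generator and stationary law of those slots. Define $G_a=(\mu_a-L_a)^{-1}$, that is,
$$G_af(x)=\mathbb E_x\int_0^{\tau}f(X_t)\,dt,$$
where $\tau$ is the time at which $v(a)$ turns off. The operator $G_a$ has nonnegative entries and a positive diagonal. It is self-adjoint in $L^2(\pi_a)$, and $\mathbb E_{\pi_a}G_af=\mathbb E_{\pi_a}f/\mu_a$.

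## 3. A policy and its prices

Introduce variables $y_S(x)\ge0$ for $S\in\mathcal M(x)$, and put $y_a(x)=\sum_{S\ni a}y_S(x)$. Define
$$D=\max\Big\{\sum_x\pi(x)\sum_{S\in\mathcal M(x)}r_S\,y_S(x)\ :\ G_ay_a(x)\le1\text{ for all }a\text{ and all }x\in\Omega_a\Big\}.$$
This linear program is finite, feasible and bounded.

**The policy.** Fix an optimal $y$. In state $x$, each $S\in\mathcal M(x)$ *rings* at rate $y_S(x)/k$. When $S$ rings, match its occupants if all of them are still unmatched.

**Lemma 5.** This policy earns at least $D/(ek)$.

*Proof.* We argue backward in time, as in analyses of secretary problems [9]. Extend $X$ to a stationary process on $\mathbb R$. Fix $t$ and $S\in\mathcal M(X_t)$. For $a\in S$, let $Z_a$ be the integral of $y_a(X_s)$ from the arrival of the current occupant of $a$ until time $t$.

Given the trajectory of $X$, the rings form a Poisson process. So the conditional probability that no earlier ring involved a current occupant of $S$ is at least $\exp(-\frac1k\sum_{a\in S}Z_a)$.

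By reversibility, $\mathbb E[Z_a\mid X_t=x]=G_ay_a(x)\le1$. By Jensen's inequality, given $X_t=x$, all occupants of $S$ are unmatched with probability at least $e^{-|S|/k}\ge1/e$. Multiply by $\pi(x)r_Sy_S(x)/k$ and sum over $x$ and $S$. ∎

**Lemma 6.** There are functions $p_a:\Omega_a\to[0,\infty)$ such that
$$L_ap_a\le\mu_ap_a,\qquad\sum_{a\in S}p_a(x)\ge r_S\ \text{ for all }S\in\mathcal M(x),\qquad\sum_a\lambda_a\,\mathbb E_{\pi_a}p_a=D.$$

*Proof.* Give constraint $(a,x)$ the multiplier $\pi(x)f_a(x)$, with $f_a\ge0$. On $\Omega_a$ we have $\pi=\theta_a\pi_a$, and $G_a$ is self-adjoint. The dual program therefore minimizes $\sum_a\theta_a\mathbb E_{\pi_a}f_a$ subject to $\sum_{a\in S}G_af_a(x)\ge r_S$ for all $S\in\mathcal M(x)$.

Take an optimal $f$ and set $p_a=G_af_a$. Then $(\mu_a-L_a)p_a=f_a\ge0$ and $\lambda_a\mathbb E_{\pi_a}p_a=\theta_a\mathbb E_{\pi_a}f_a$. Strong duality completes the proof. ∎

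## 4. A maximal inequality for restricted prices

In this section, $X$ is the stationary chain on any finite set $U$ of slots with all $\theta_v\le1/2$. Its generator is $L$. Expectations of functions of $x$ are taken under its stationary law.

**Lemma 7.** Let $p>0$ satisfy $Lp\le\mu p$, where $\mu>0$. Fix $\delta\in(0,1)$ and $\varepsilon\in(0,1/2]$, and put $\gamma=1-\varepsilon$. For $K\subseteq U$ define
$$w_K(x)=\big(\mathbb E[\,p^\gamma\mid x_K\,]\big)^{1/\gamma}.$$
Let $K$ contain each slot independently with probability $1-\delta$, and let $\tau$ be exponential of rate $\mu$, with $K,\tau,X$ independent. Then
$$\mathbb E\sup_{0\le t\le\tau}w_K(X_t)\ \le\ \frac{50}{\delta\varepsilon}\,\mathbb Ep.$$

*Proof.* Define
$$R_v(x)=\frac{p(x^v)}{p(x)},\qquad\omega_K=w_K^{\varepsilon}\,p^\gamma,\qquad\psi(R)=R-1-\frac{R^\gamma-1}{\gamma}.$$
The weighted AM–GM inequality gives $R^\gamma\le(1-2\varepsilon)R+2\varepsilon\sqrt R$. Substituting, we get $\gamma\psi(R)\ge\varepsilon(\sqrt R-1)^2$, and so
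$$\psi(R)\ge\varepsilon(\sqrt R-1)^2\ge0.\tag{2}$$

Given $x_K$, let $Q$ be the conditional law of $x$ reweighted in proportion to $p^\gamma$. For every function $g$,
$$w_K\,\mathbb E_Q[g]=\mathbb E[\,\omega_K\,g\mid x_K\,].\tag{3}$$
In particular $\mathbb E\omega_K=\mathbb Ew_K\le\mathbb Ep$, by Jensen's inequality. Finally, set
$$H_v(K)=\mathbb E\big[\mathbf 1\{x_v=0\}\,\beta_v\,\omega_K\,\psi(R_v)\big].$$

**Step 1: hidden slots.** We claim that for every fixed $K$,
$$\sum_{v\notin K}H_v(K)\le\mu\,\mathbb Ep.\tag{4}$$
The hypothesis on $p$ says that $\sum_vq_v(R_v-1)\le\mu$. Multiplying by $\omega_K$ and taking expectations gives
$$\sum_v\mathbb E\big[\omega_Kq_v(R_v-1)\big]\le\mu\,\mathbb Ep.\tag{5}$$

Suppose $v\in K$. Then $w_K(x^v)=w_K(x)(\mathbb E_QR_v^\gamma)^{1/\gamma}\le w_K(x)\,\mathbb E_QR_v$. By (3),
$$w_K(x^v)-w_K(x)\le\mathbb E[\,\omega_K(R_v-1)\mid x_K\,].$$
Multiply by $q_v$, which depends only on $x_K$, and take expectations. By (1), the $v$-th term of (5) is nonnegative.

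Suppose $v\notin K$. Then $w_K$ does not depend on $x_v$, so $\omega_K(x^v)=\omega_K(x)R_v^\gamma$. By (1), $\mathbb E[\omega_Kq_v(R_v^\gamma-1)]=0$. The $v$-th term of (5) therefore equals $\mathbb E[\omega_Kq_v\psi(R_v)]$, which is at least $H_v(K)$. This proves (4).

**Step 2: from hidden slots to kept slots.** Let $v\notin J\subseteq U$. Since $x_v=0$ has probability at least $1/2$, we have $w_{J\cup\{v\}}^\gamma\le2w_J^\gamma$ on the event $\{x_v=0\}$. Since $\varepsilon/\gamma\le1$, it follows that $H_v(J\cup\{v\})\le2H_v(J)$.

The set $K\setminus\{v\}$ is independent of the event $\{v\in K\}$. Together with (4), this gives
$$\mathbb E_K\sum_{v\in K}H_v(K)\ \le\ \frac{2(1-\delta)}{\delta}\,\mathbb E_K\sum_{v\notin K}H_v(K)\ \le\ \frac{2(1-\delta)}{\delta}\,\mu\,\mathbb Ep.\tag{6}$$

**Step 3: the energy of $\sqrt{w_K}$.** By detailed balance, the Dirichlet form of the chain is
$$\mathcal E(\varphi):=\tfrac12\sum_v\mathbb E\big[q_v(\varphi(x^v)-\varphi(x))^2\big]=\sum_v\mathbb E\big[\mathbf 1\{x_v=0\}\beta_v(\varphi(x^v)-\varphi(x))^2\big].$$
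Take $\varphi=\sqrt{w_K}$, so that only slots $v\in K$ contribute. This $\varphi$ is the conditional $L^{2\gamma}$ norm of $\sqrt p$, and $1\le2\gamma\le2$. For $v\in K$, Minkowski's inequality and then Jensen's inequality give
$$(\varphi(x^v)-\varphi(x))^2\le w_K\big(\mathbb E_Q|\sqrt{R_v}-1|^{2\gamma}\big)^{1/\gamma}\le w_K\,\mathbb E_Q(\sqrt{R_v}-1)^2.$$
By (2) and (3), $\mathcal E(\sqrt{w_K})\le\varepsilon^{-1}\sum_{v\in K}H_v(K)$. By (6),
$$\mathbb E_K\,\mathcal E(\sqrt{w_K})\le\frac{2(1-\delta)}{\delta\varepsilon}\,\mu\,\mathbb Ep.\tag{7}$$

**Step 4: from energy to the maximum.** We use the forward–backward martingale decomposition of Lyons and Zheng [10]. Fix $T$ and a function $\varphi$. Let
$$M_t=\varphi(X_t)-\varphi(X_0)-\int_0^tL\varphi(X_s)\,ds,$$
and let $\widehat M$ be the same martingale for the reversed chain $(X_{T-t})_{t\le T}$. Both have second moment $2T\mathcal E(\varphi)$ at time $T$. Except at jump times,
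$$2\big(\varphi(X_t)-\varphi(X_0)\big)=M_t-\widehat M_T+\widehat M_{T-t}.$$
By Doob's inequality, $\sup_{t\le T}|\varphi(X_t)-\varphi(X_0)|$ has $L^2$ norm at most $\frac12(2+1+2)\sqrt{2T\mathcal E(\varphi)}$. Hence
$$\mathbb E\sup_{t\le T}\varphi(X_t)^2\le2\,\mathbb E\varphi^2+25\,T\,\mathcal E(\varphi).$$

Apply this with $\varphi=\sqrt{w_K}$, and average over $K$ and over $T=\tau$. By (7) and $\mathbb E\tau=1/\mu$,
$$\mathbb E\sup_{t\le\tau}w_K(X_t)\le\Big(2+\frac{50(1-\delta)}{\delta\varepsilon}\Big)\mathbb Ep\le\frac{50}{\delta\varepsilon}\,\mathbb Ep.\qquad∎$$

## 5. Proof of Theorem 1

Take the prices $p_a$ of Lemma 6. Adding a positive constant to every price preserves both inequalities in that lemma. So we may assume $p_a>0$, and let the constant tend to $0$ at the end. Set
$$\delta=\frac1{k+1},\qquad\varepsilon=\frac1{\log_2(2k)},\qquad\gamma=1-\varepsilon.$$
Then $(1-\delta)^k\ge1/e$ and $k^{\varepsilon/\gamma}=2$.

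Let $K\subseteq V$ contain each slot with probability $1-\delta$, independently of the other slots and of the market. For each seat $a$ with $v(a)\in K$, define on $\Omega_a$
$$w_a(x)=\big(\mathbb E_{\pi_a}[\,p_a^\gamma\mid x_{K\setminus\{v(a)\}}\,]\big)^{1/\gamma}.$$

**The restricted prices still cover rewards.** Suppose $S\in\mathcal M(x)$ and all slots of $S$ lie in $K$. Then $S\in\mathcal M(x')$ for every $x'$ that agrees with $x$ on $K$. For all such $x'$,
$$r_S^\gamma\le\Big(\sum_{a\in S}p_a(x')\Big)^\gamma\le\sum_{a\in S}p_a(x')^\gamma.$$
Averaging over the coordinates outside $K$, and then using concavity, gives
$$r_S^\gamma\le\sum_{a\in S}w_a(x)^\gamma\le k^\varepsilon\Big(\sum_{a\in S}w_a(x)\Big)^\gamma.$$
Therefore
$$r_S\le2\sum_{a\in S}w_a(x).\tag{8}$$

**Charging the omniscient matching.** Choose an optimal hindsight matching on $[0,T]$ without looking at $K$. Retain the matches whose slots all lie in $K$. Each match is retained with probability at least $1/e$.

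For an occupant of a seat $a$ with $v(a)\in K$, define its *peak* as the maximum of $w_a(X_t)$ over the part of its stay after time $0$. Each agent is matched at most once. So by (8), the retained reward is at most twice the sum of the peaks of the agents present during $[0,T]$.

Seat $a$ has $\lambda_aT+\theta_a$ such occupants in expectation. Slot $v(a)$ evolves independently of the other slots. Thus, from the start of a stay (or from time $0$), the remaining stay is exponential of rate $\mu_a$, and the other slots are stationary and independent of it. Lemma 7 bounds the expected peak by $\frac{50}{\delta\varepsilon}\mathbb E_{\pi_a}p_a$.

Dividing by $T$ and letting $T\to\infty$,
$$\frac{\mathrm{OMN}}{e}\le\frac{100}{\delta\varepsilon}\sum_a\lambda_a\mathbb E_{\pi_a}p_a=100\,(k+1)\log_2(2k)\,D.$$
Lemma 5 gives $D\le ek\cdot\mathrm{ON}$, and $100e^2<740$. ∎

## 6. Proof of Theorem 3

We now return to the Poisson model.

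**(a)** Let $F(\nu)$ be the expected reward of an optimal matching in a static pool with independent $\mathrm{Poisson}(\nu_i)$ numbers of groups of each type $i$. The function $F$ is nondecreasing. Keeping each group independently with probability $s\le1$ shows that $F(s\nu)\ge s^kF(\nu)$.

Cut time into windows of length $1/(k\mu_{\max})$. The number of type-$i$ groups present at some moment of a given window is Poisson with mean at most $(1+1/k)\rho_i$. Every omniscient match is available in some window. Hence
$$\mathrm{OMN}\le k\mu_{\max}\,F\big((1+1/k)\rho\big)\le ek\mu_{\max}F(\rho).$$

The policy uses periods of length $\Delta=\ln(2k)/\mu_{\min}$. At the end of each period, it optimally matches the groups that arrived in that period and are still present. Their numbers are independent Poisson variables with means $\rho_i(1-e^{-\mu_i\Delta})\ge(1-\frac1{2k})\rho_i$. The reward rate is therefore at least
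$$\frac{(1-\frac1{2k})^kF(\rho)}{\Delta}\ge\frac{\mu_{\min}F(\rho)}{2\ln(2k)}.$$
Comparing the two bounds proves (a).

**(b)** We extend the two-type example of [3]. Types $A$ and $B$ both abandon at rate 1. Type $A$ arrives at a small rate $\alpha<1$, and type $B$ arrives at a very large rate. Define
$$d_j=\frac{(j-1)!}{\alpha^{j-1}}\ \ (1\le j\le k),\qquad d_j=d_k\ \ (j>k),\qquad h(n)=\sum_{j=1}^nd_j.$$
A pair $\{A,B\}$ earns $h(1)=1$. A set of $l$ agents of type $A$ earns $h(l)$, for $2\le l\le k$. All other sets earn $0$.

*Online.* Let $n$ count the unmatched present agents of type $A$, and use $h(n)$ as a potential. Since $h$ is convex and $h(0)=0$, every match lowers the potential by at least its reward. Arrivals and abandonments give the potential the drift $\alpha d_{n+1}-nd_n$. This equals $\alpha$ for $n=0$ and is nonpositive for $n\ge1$. Hence $\mathrm{ON}\le\alpha$.

*Omniscient.* The number of present type-$A$ agents leaves $0$ at rate $\alpha e^{-\alpha}$. For each $1\le l\le k$, such an excursion consists of $l$ arrivals followed by $l$ departures with probability $(1-O(\alpha))/d_l$. The omniscient planner then earns $h(l)\ge d_l$. For $l=1$ it uses a type-$B$ agent that arrives during the excursion, and one exists with probability tending to 1 as $\lambda_B\to\infty$. Thus $\mathrm{OMN}\ge(k-o(1))\alpha$ as $\alpha\to0$ and $\lambda_B\to\infty$. ∎

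## 7. Proof of Theorem 2

We combine the escalating rewards of Theorem 3(b) with the packing gadget of Marinkovic, Soto and Verdugo [11], in such a way that the two losses multiply. Let
$$m=\lfloor k/3\rfloor\ge2,\qquad c=1-1/m,\qquad\Lambda=m(m+2).$$

### The instance

There are three kinds of arrivals.

- **Stocks** arrive at rate $\eta$ and abandon at rate 1. A stock contains a *label item* for each $j\in[m]$. It also contains two items $(i,j,0)$ and $(i,j,1)$ for each ordered pair $i\ne j$ in $[m]$.
- **Signals** arrive at rate $\alpha\le1/4$ and abandon at rate 1. A signal contains $m$ *tokens*.
- **Buyers** are single agents. They arrive at total rate $\Lambda$ and abandon at rate $M$. A buyer's type is a uniformly random label $j\in[m]$, together with independent uniform bits $(\sigma_i)_{i\ne j}$.

A *bundle* for such a buyer consists of $2m-1$ items from a single stock:

- the label item $j$;
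- the forced item $(i,j,\sigma_i)$ for each $i\ne j$;
- a freely chosen one of $(j,i,0)$ and $(j,i,1)$ for each $i\ne j$.

A rewarded match consists of a buyer, a bundle for that buyer, and one token from each of $l$ distinct signals, where $0\le l\le m$. Its size is at most $3m\le k$. Its reward is
$$h(l)=l!\,(c/\alpha)^l.$$
Put $h(l)=h(m)$ for $l>m$. The function $h$ is nondecreasing.

The gadget has two properties.

**(G1)** In hindsight, one stock can serve any set of buyers with distinct labels. Buyer $j$ takes whichever item $(j,i,\cdot)$ is not forced on buyer $i$.

**(G2)** After a stock has served $n$ buyers, a new buyer can be served from it with probability at most $2^{-n}$. The new buyer's label must be unused, and $n$ of its independent bits must avoid choices already made.

We first take $\alpha$ small, then $\eta$ small, then $M$ large. Every rewarded match uses exactly one stock, so we compare expected rewards per stock. A stock yields at most $m\,h(m)$.

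Fix a stock and measure time from its arrival. Let $\tau$ be the length of its stay and $N_t$ the number of present signals. Then $N_0\sim\mathrm{Poisson}(\alpha)$.

### The omniscient reward

Call a signal arrival, a signal departure, or the departure of this stock a *slow event*. For $0\le j\le l\le m$, consider the event that

- $N_0=j$,
- the first $l-j$ slow events are signal arrivals, and
- no further signal arrives before $\tau$.

These events are disjoint. As $\alpha\to0$, the event indexed by $(j,l)$ has probability
$$e^{-\alpha}\frac{\alpha^j}{j!}\cdot\prod_{i=j}^{l-1}\frac{\alpha}{\alpha+i+1}\cdot\frac1{1+\alpha}=(1-o(1))\frac{\alpha^l}{l!}.$$

On this event, the stock and $l$ signals are jointly present for an exponential time of rate $\alpha+l+1\le m+2$. Each label arrives at rate $m+2$, so at least $m/2$ distinct labels arrive during that time in expectation. By (G1), one buyer of each such label can be served for reward $h(l)$.

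Since $c^l\ge c^m\ge1/4$, the expected reward is at least
$$(1-o(1))\,\frac m2\sum_{l=0}^m(l+1)c^l\ \ge\ (1-o(1))\,\frac{m(m+1)(m+2)}{16}.$$

To keep different stocks from competing, we use a stock only if no other stock overlaps its stay or the stay of any signal that overlaps it. This holds with probability tending to 1 as $\eta\to0$. Hence $\mathrm{OMN}\ge\eta\,m^3/16$ for suitable $\alpha$ and $\eta$, whatever the value of $M$.

### The online reward

First suppose that buyers can be matched only at the instant they arrive. Let $Y_t=h(N_t)\mathbf 1\{t<\tau\}$. A match made with this stock at time $t$ earns at most $Y_t$.

When $t<\tau$ and $N_t=l<m$, the drift of $Y$ is
$$\alpha h(l+1)+l\,h(l-1)-(\alpha+l+1)h(l)\ \le\ h(l)\Big(-\frac{l+1}m+\frac{\alpha}{m-1}\Big)\ \le\ -\frac{h(l)}{2m}.$$
When $l\ge m$, the drift is at most $-h(l)$. So $Y$ is a supermartingale with drift at most $-Y/(2m)$. Also,
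$$\mathbb EY_0\le\sum_{l\ge0}c^l=m.$$

Let $n_t$ be the number of buyers served from this stock by time $t$. By (G2), matches contribute at most $\Lambda Y_t$ to the drift of $2^{n_t}Y_t$. Therefore $(2^{n_t}+2m\Lambda)Y_t$ is also a nonnegative supermartingale.

Apply optional stopping to both supermartingales at the time of the $n$-th match. With $B=1+2m\Lambda\le5m^3$, the expected reward of the $n$-th match is at most $m\min(1,B2^{-n})$. Summing over $n$, the stock yields at most
$$m(\log_2B+2)\tag{9}$$
in expectation.

Now allow buyers to wait. Say that a *collision* occurs if a buyer is already present at time $0$, or if any other arrival or departure happens during the stay of a buyer who arrives before $\tau$. The probability of a collision does not depend on the policy, and it tends to $0$ as $M\to\infty$.

Given a policy, define an instant policy for this stock as follows. When a buyer arrives, reveal the length of that buyer's stay. Immediately make the match that the given policy would make if nothing else happened during that stay. Stop after the first collision.

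The revealed lengths are independent of everything else, so (9) applies to the instant policy. If there is no collision, the two policies earn the same reward from the stock. So the given policy earns at most (9) plus $m\,h(m)\Pr(\text{collision})$. For large $M$ this gives $\mathrm{ON}\le\eta\,m(\log_2B+3)$, and therefore
$$\frac{\mathrm{ON}}{\mathrm{OMN}}\le\frac{16\,(\log_2(5m^3)+3)}{m^2}=O\Big(\frac{\log k}{k^2}\Big).\qquad∎$$

## 8. Proof of Proposition 4

This argument extends the linear programming approach of [4]. Describe a set of agents by its vector $s$ of type counts, with $1\le|s|\le k$. We use multi-index notation and write $\mu(s)=\sum_is_i\mu_i$.

In steady state, the expected number of present sets of type $u$ is $\rho^u/u!$. Such sets dissolve, and hence also form, at rate $\mu(u)\rho^u/u!$. A set of agents is contained in at most one match. Therefore $\mathrm{OMN}$ is at most
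$$\max\Big\{\sum_sr_sz_s\ :\ z\ge0,\quad\sum_{s\ge u}\binom su z_s\le\mu(u)\frac{\rho^u}{u!}\ \text{ for all }1\le|u|\le k\Big\}.$$

Take an optimal $z$ and put $b=2^k-1$. Let each present set of type $s$ ring at rate $z_s\,s!/(b\rho^s)$, and match it if its members are all unmatched. Sets of type $s$ then ring at total rate $z_s/b$.

Consider a ringing set $S$. By the Mecke formula for Poisson processes, the ages of its members are independent exponentials with their abandonment rates, and the other agents form an independent copy of the market.

A nonempty subset $U\subseteq S$ of type $u$ has been jointly present for an expected time $1/\mu(u)$. So the expected accumulated ring rate of the sets that meet $S$ exactly in $U$ is at most
$$\frac1{\mu(u)}\sum_{s\ge u}\frac{z_s\,s!}{b\rho^s}\cdot\frac{\rho^{s-u}}{(s-u)!}=\frac{u!}{b\,\mu(u)\rho^u}\sum_{s\ge u}\binom su z_s\le\frac1b.$$

There are at most $b$ subsets $U$. As in Lemma 5, Jensen's inequality shows that all members of $S$ are unmatched with probability at least $1/e$. The policy therefore earns at least $\sum_sr_sz_s/(eb)\ge\mathrm{OMN}/(eb)$. ∎

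## 9. Open questions

1. With individual arrivals and arbitrary abandonment rates, is the optimal ratio of order $1/k$?
2. Can a guarantee polynomial in $1/k$ be attained by a policy computable in time $n^{O(k)}$?
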